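\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bU}{{\mathbb U}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\sW}{{\mathsf W}}
\newcommand{\sP}{{\mathsf P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

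\title[Massey products of small rank and finite monodromy]{Massey products of small rank and finite monodromy\\ on fibrations of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:S\to B$ be a fibration of curves and let $W$ be a space of local flat sections of the unitary summand of $f_*\omega_{S/B}$. Pirola and Torelli proved that $W$ generates a local system with finite monodromy if $\dim W\geq 2$ and all its Massey products vanish. We reach the same conclusion assuming only that the Massey products span, modulo $W$, a space of dimension $\mu$ with $\dim W\geq 4\mu+2$. For every $\mu$ we construct an example with $\dim W=2\mu+1$ and infinite monodromy, so the threshold is optimal up to a factor $2$. We apply the result to the infinitesimal invariant of the Ceresa cycle and to the semiampleness of $f_*\omega_{S/B}$.
\end{abstract}

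\maketitle

\section*{Introduction}

This paper is about fibrations $f:S\to B$ of a smooth complex projective surface over a smooth projective curve, with general fibre $F$ of genus $g\geq2$. The second Fujita decomposition \cite{Fu,CD17} writes $f_*\omega_{S/B}=\cU\oplus\cA$, with $\cU$ unitary flat and $\cA$ ample. The bundle $f_*\omega_{S/B}$ is semiample exactly when $\cU$ has finite monodromy, and Catanese and Dettweiler \cite{CD16,CD17} found that this can fail. One would therefore like to recognize finite monodromy from the geometry of a general fibre.

Pirola and Torelli \cite{PT} did this by means of the adjoint images, or \emph{Massey products}, of Collino and Pirola \cite{CP}. If two independent forms $s,s'\in H^0(\omega_F)$ are annihilated by the Kodaira--Spencer class $\xi$, they lift to sections of $\Omega^1_{S|F}$, and the wedge product of the liftings gives a class
\[
\fm_\xi(s,s')\in H^0(\omega_F)/\langle s,s'\rangle .
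\]
A space $W$ of local flat sections of $\cU$, of dimension at least $2$, is \emph{Massey-trivial} if these classes vanish for all its pairs. The main theorem of \cite{PT} says that the local system generated by such a space has finite monodromy.

The theorem was extended to fibres of higher dimension by Rizzi and Zucconi \cite{RZ1}, and to bases of higher dimension by Rizzi \cite{Ri}. In both cases the Massey products are still required to vanish. This vanishing is known when the deformation is minimally supported on a rigid divisor \cite{GST,GT}. Rizzi and Zucconi \cite[Section 3]{RZ2} asked what happens when the Massey products merely take values in the flat summand, and proved Massey-triviality under the further assumption that there are no relative adjoint quadrics.

We replace the vanishing by a numerical condition. Let $\bU$ be the local system of flat classes of type $(1,0)$ over the locus $B^0$ of smooth fibres, let $A\subset B^0$ be a disc and let $W\subset\Gamma(A,\bU)$ be a subspace. The \emph{Massey rank} $\mu(W)$ is the dimension of the span of all the Massey products of $W$ in $H^0(\omega_F)/W$, for a general fibre $F$ (Definition \ref{def:rank}). A Massey-trivial space has $\mu(W)=0$. Our main result is the following.

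\begin{theorem}\label{thm:main}
Let $f:S\to B$ be a fibration of curves of genus $g\geq2$ and let $W\subset\Gamma(A,\bU)$ be a subspace such that
\[
\dim W\ \geq\ 4\mu(W)+2 .
\]
Then
\begin{itemize}
\item[$(i)$] $W$ is Massey-trivial;
\item[$(ii)$] there are a disc $A'\subset A$, a smooth projective curve $\Sigma$ of genus at least $2$ and a holomorphic map $\psi:f^{-1}(A')\to\Sigma$ such that $W\subset\psi^*H^0(\omega_\Sigma)$ on every fibre over $A'$;
\item[$(iii)$] the local system generated by $W$ has finite monodromy.
\end{itemize}
\end{theorem}

So the Massey products of $W$ either all vanish, or span at least $(\dim W-1)/4$ dimensions modulo $W$. The bound does not involve the genus, the singular fibres or any quadratic relations. The case $\mu(W)=0$ already strengthens the finiteness theorem of \cite{PT}, because it asks that the product of $s$ and $s'$ lie in $W$, and not in $\langle s,s'\rangle$. A threshold growing linearly with $\mu(W)$ is necessary.

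\begin{theorem}\label{thm:examples}
For every integer $\mu\geq0$ there are a semistable fibration of curves and a subspace $W\subset\Gamma(A,\bU)$, with $\mu(W)=\mu$ and $\dim W=2\mu+1$, which generates a local system with infinite monodromy.
\end{theorem}

The largest dimension of a space of Massey rank $\mu$ generating infinite monodromy thus lies between $2\mu+1$ and $4\mu+1$. We expect the first value to be the true one, but we have not been able to prove this for $\mu\geq1$. For flat subbundles we obtain the following.

\begin{corollary}\label{cor:main}
Let $\cM\subset\cU$ be a flat subbundle of rank $r\geq2$, with general fibre $M\subset H^0(\omega_F)$. If $\cM$ has infinite monodromy, then its Massey products span a subspace of $H^0(\omega_F)/M$ of dimension at least $(r-1)/4$. In particular, if $\cM$ contains its own Massey products, then its monodromy is finite.
\end{corollary}

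The proof of Theorem \ref{thm:main} takes place on the geometric generic fibre. We first find a line subbundle of $\Omega^1_S$, that is a foliation, which contains liftings of many sections of the bundle spanned by $W$. Such subbundles underlie the theory of supporting divisors of \cite{GA,BGN,GST}. The sections obtained in this way need not be flat, so the Castelnuovo--de Franchis theorem does not apply to them. If $c$ is their codimension, our task is to prove that $c=0$. We exclude small positive values of $c$ by differentiating along the foliation at its points of tangency with the fibre. Here the residue theorem allows us to use a linear form of the Kemperman--Scherk addition theorem, in the spirit of Eliahou and Lecouvey \cite{EL}. We exclude large values of $c$ by Castelnuovo's general position method, combined with a trace argument. The use of that method for spaces with small products is classical; see also the work of Couvreur and Z\'emor \cite{CZ} on Freiman's theorem in function fields.

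As applications we bound from below the rank of the Griffiths infinitesimal invariant of the Ceresa cycle when the monodromy is infinite, and we give a criterion for semiampleness which involves only the component of the Massey products along $\cA$.

Section \ref{sec:flat} introduces the Massey rank and recalls the facts we need on flat sections. Section \ref{sec:generic} constructs the foliation. Sections \ref{sec:weights} and \ref{sec:traces} contain the estimates for small and for large $c$. The main theorems are proved in Section \ref{sec:proofs}, and the applications in Section \ref{sec:appl}.

{\bf Assumptions and notations.} The surface $S$ and the curve $B$ are smooth and projective over $\bC$, and $f$ has connected fibres $F_b$. Semistability is assumed only where stated. If $X$ and $X'$ are vector spaces of functions or forms, $XX'$ is the linear span of the products of their elements. We write $a_+=\max\{a,0\}$.

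\section{Flat sections, their liftings and the Massey rank}\label{sec:flat}

Let $\bU$ be the largest local subsystem of $R^1f_*\bC_{|B^0}$ whose stalks are contained in the spaces $H^0(\omega_{F_b})$. By analytic continuation, a flat section which is of type $(1,0)$ over some disc is a section of $\bU$. The restriction of $\cU$ to $B^0$ is a flat subbundle of $\bU\otimes\cO_{B^0}$, and the two agree if $f$ is semistable (see \cite{CD17} or \cite[Section 2.1]{GST}). The local system \emph{generated} by $W\subset\Gamma(A,\bU)$ is the sum of the translates of $W$ under the monodromy.

Every $s\in\Gamma(A,\bU)$ lifts to a closed holomorphic $1$-form on $f^{-1}(A)$. This is the local part of the lifting lemma of \cite{PT}. Indeed, the class $s\in H^1(f^{-1}(A),\bC)$ has zero image in $H^1(f^{-1}(A),\cO)=\Gamma(A,R^1f_*\cO_S)$, so it comes from a section of the sheaf $d\cO_S$ of closed $1$-forms.

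For $b\in A$ let $W_b\subset H^0(\omega_{F_b})$ be the space of values of $W$, and let $V_b$ be its inverse image in $H^0(\Omega^1_{S|F_b})$. Thus $\dim V_b=\dim W+1$. Let $P_b$ be the image of the wedge map
\[
\textstyle\bigwedge^2V_b\longrightarrow H^0(\omega_{S|F_b})\simeq H^0(\omega_{F_b}).
\]
It contains $W_b$, and $P_b/W_b$ is spanned by the Massey products of the pairs in $W_b$.

\begin{definition}\label{def:rank}
The \emph{Massey rank} of $W$ is $\mu(W)=\max_{b\in A}\dim P_b/W_b$.
\end{definition}

The maximum is attained outside a discrete subset of $A$. We shall use the tubular Castelnuovo--de Franchis theorem of Gonz\'alez-Alonso, Stoppino and Torelli.

\begin{theorem}[\cite{GST}]\label{thm:CdF}
Let $\omega_1,\dots,\omega_r$, with $r\geq2$, be closed holomorphic $1$-forms on $f^{-1}(A)$ which are linearly independent on a general fibre and satisfy $\omega_i\wedge\omega_j=0$ for all $i,j$. After shrinking $A$, there is a holomorphic map $\psi:f^{-1}(A)\to\Sigma$ to a smooth projective curve such that $\omega_i\in\psi^*H^0(\omega_\Sigma)$ for all $i$.
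\end{theorem}

The passage from such a map to finite monodromy is due to \cite{PT}, where de Franchis' theorem is used. We include a short argument.

\begin{lemma}\label{lem:finite}
Let $\psi:f^{-1}(A)\to\Sigma$ be a holomorphic map to a smooth projective curve. Then $\psi^*H^0(\omega_\Sigma)$ generates a local subsystem of $\bU$ with finite monodromy.
\end{lemma}

\begin{proof}
The classes in $\psi^*H^0(\omega_\Sigma)$ are flat and of type $(1,0)$, so they are sections of $\bU$. Let $U$ be the stalk of $\bU$ at $b\in A$. The monodromy preserves $U$, $\overline U$ and the intersection form, hence the Hodge norm on $U\oplus\overline U$. It therefore acts through a finite group on the discrete subgroup $\Lambda=H^1(F_b,\bZ)\cap(U\oplus\overline U)$. Since $\Lambda$ contains $\psi^*H^1(\Sigma,\bZ)$, its complex span contains $\psi^*H^0(\omega_\Sigma)$.
\end{proof}

\section{Massey products and foliations on the generic fibre}\label{sec:generic}

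From now on $W\subset\Gamma(A,\bU)$ has dimension $r\geq2$ and Massey rank $\mu$. We fix a basis $s_1,\dots,s_r$ of $W$, closed liftings $\omega_1,\dots,\omega_r$, and a coordinate $t$ on $A$ vanishing at its centre.

Let $k$ be the field of convergent Puiseux series in $t$. It is algebraically closed, contains $\bC(B)$, and carries the derivation $a\mapsto a'=da/dt$. Let $C=S\times_B\operatorname{Spec}k$, a smooth projective curve over $k$. We denote by $K$ its function field and by $\Omega=\Omega_{K/k}$ its space of rational $1$-forms, with differential $\bar d:K\to\Omega$. The pullback $\cE$ of $\Omega^1_S$ to $C$ fits in an exact sequence
\[
0\longrightarrow\cO_C\,dt\longrightarrow\cE\longrightarrow\omega_C\longrightarrow0 .
\]
Let $E$ be the two-dimensional $K$-vector space of rational sections of $\cE$, and write $\bar v\in\Omega$ for the image of $v\in E$. We identify $\bigwedge^2\cE$ with $\omega_C$ by the rule $dt\wedge v=\bar v$.

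An element of $K$ is a meromorphic function on the pullback of $S$ to a ramified cover of a small disc. The exterior derivative thus gives maps $d:\cO_C\to\cE$ and $d:E\to\bigwedge^2E=\Omega$, with $da=a'dt$ for $a\in k$. If $z$ is a local parameter at $p\in C$, then $dz,dt$ is a basis of $\cE$ near $p$.

The forms $s_i$ and $\omega_i$ define global sections of $\omega_C$ and of $\cE$. Consider the $k$-vector spaces
\[
W_k=\langle s_1,\dots,s_r\rangle_k,\qquad V=\langle dt,\omega_1,\dots,\omega_r\rangle_k,\qquad P=\langle v\wedge v':v,v'\in V\rangle_k .
\]
The rank over $k$ of a matrix of holomorphic functions on $A$ is its rank at a general point. Hence
\begin{equation}\label{eq:dims}
W_k\subset P\subset H^0(\omega_C),\qquad \dim W_k=r,\quad\dim V=r+1,\quad\dim P=r+\mu .
\end{equation}
The Gauss--Manin connection acts on $W_k$ by $\nabla(\sum a_is_i)=\sum a_i's_i$. As the $\omega_i$ are closed,
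\begin{equation}\label{eq:GM}
dv=\nabla\bar v\qquad\text{for all }v\in V.
\end{equation}

Let $L\subset E$ be a $K$-line different from $K\,dt$. We think of it as the conormal direction of a foliation. Let $h:E\to K$ be the $K$-linear form with kernel $L$ and $h(dt)=1$. The formula $\theta x=h(dx)$ defines a derivation $\theta$ of $K$ extending $d/dt$. It acts on $\Omega$ by the Lie derivative $\theta(a\,\bar dx)=\theta a\,\bar dx+a\,\bar d(\theta x)$.

\begin{definition}\label{def:defect}
Let $W_1\subset W_k$ be the image of $V\cap L$, and let $\Phi=h(V)\subset K$. The \emph{defect} of $L$ is
\[
c=\dim W_k/W_1=\dim\Phi-1 .
\]
\end{definition}

The two numbers agree because $V\cap L$ is the kernel of $h_{|V}$ and maps isomorphically onto $W_1$. Note that $1\in\Phi$.

\begin{lemma}\label{lem:basic}
With the notation above:
\begin{itemize}
\item[$(i)$] for $v\in V$, we have $\bar v\in W_1$ if and only if $h(v)\in k$;
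\item[$(ii)$] $W_1\Phi\subset P$;
\item[$(iii)$] $\theta w=\nabla w\in W_k$ for all $w\in W_1$;
\item[$(iv)$] if $c=0$, then all the conclusions of Theorem \ref{thm:main} hold for $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Two liftings in $V$ of the same form differ by an element of $k\,dt$, which gives $(i)$. For $v,v'\in E$ we have
\begin{equation}\label{eq:wedge}
v\wedge v'=h(v)\bar v'-h(v')\bar v,\qquad \theta\bar v=dv+\bar d\,h(v).
\end{equation}
The first identity holds because $v-h(v)dt$ and $v'-h(v')dt$ lie in $L$. The second is Cartan's formula; it is enough to check it for $v=a\,dx$, where it follows from the first. The first identity gives $(ii)$, and the second gives $(iii)$ by \eqref{eq:GM}.

If $c=0$, then $a_i=h(\omega_i)$ lies in $k$ for all $i$. By \eqref{eq:wedge}, the wedge product of the liftings of two independent sections $s,s'\in W$ is linearly dependent on $s,s'$ over $k$, hence at every point of $A$. So $W$ is Massey-trivial. Choose a disc $A'\subset A$ on which the $a_i$ define holomorphic functions. The forms $\omega_i-a_i\,dt$ on $f^{-1}(A')$ are closed and pairwise proportional, and we conclude by Theorem \ref{thm:CdF} and Lemma \ref{lem:finite}.
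\end{proof}

\begin{lemma}\label{lem:line}
There is a line $L\neq K\,dt$ such that $\dim W_1\geq\lfloor r/2\rfloor+1-\mu$.
\end{lemma}

\begin{proof}
Put $j=\lfloor r/2\rfloor\geq1$ and choose $j$ points of $C$ imposing independent conditions on $P$. Since $\cE$ has rank $2$ and $\dim V>2j$, some nonzero $v\in V$ vanishes at all of them. Set $L=Kv$. We have $L\neq K\,dt$, because $V\cap K\,dt=k\,dt$ and $dt$ has no zeros. The map $V\to P$ given by $v'\mapsto v\wedge v'$ has kernel $V\cap L$, and its image consists of forms vanishing at the $j$ points. Hence $r+1-\dim W_1\leq r+\mu-j$.
\end{proof}

\section{Flatness and the weight filtration at the tangency points}\label{sec:weights}

In this section we show that a line of positive defect cannot have small defect.

\begin{proposition}\label{prop:weights}
If $L$ has defect $c\geq1$, then $r\leq3\mu+2c$.
\end{proposition}

\subsection{A linear addition theorem}
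The next lemma is an analogue of the Kemperman--Scherk theorem. A version for field extensions is in \cite{EL}. We need it for split algebras, and the usual transform argument applies.

\begin{lemma}\label{lem:KS}
Let $R$ be a finite product of copies of $k$, with trace $\tr:R\to k$. Let $X,J\subset R$ be subspaces with $1\in X$ and $\tr(XJ)=0$. Then $\dim(X+XJ)\geq\dim X+\dim J$.
\end{lemma}

\begin{proof}
We use induction on $\dim J$, the case $J=0$ being clear. Let $J\neq0$. If $XJ\subset X$, then every $x\in J$ has all its powers in $X$, so $\tr(x^n)=0$ for all $n\geq1$. In characteristic zero this forces $x=0$. Hence $XJ\not\subset X$.

Since $1\in X$, the space $X$ is spanned by units of $R$. So there is a unit $u\in X$ with $uJ\not\subset X$. Set
\[
X'=X+uJ,\qquad J'=J\cap u^{-1}X .
\]
Then $\dim J'<\dim J$ and $\dim X'+\dim J'=\dim X+\dim J$. Moreover $X'J'\subset XJ'+(uJ')J\subset XJ$. The induction hypothesis applies to $(X',J')$, and $X'+X'J'\subset X+XJ$.
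\end{proof}

\subsection{Weights and leading terms}
Assume $c\geq1$, and let $T\subset C$ be the set of poles of the functions in $\Phi$. It is finite and not empty. Let $z$ be a local parameter at $p\in T$. Any $v\in V$ can be written $\alpha\,dz+\alpha_0\,dt$ with $\alpha,\alpha_0$ regular at $p$, and then
\begin{equation}\label{eq:localh}
\bar v=\alpha\,\bar dz,\qquad h(v)=\alpha\,\theta z+\alpha_0 .
\end{equation}
So $\theta z$ has a pole at $p$, say of order $n_p-1\geq1$. After multiplying $z$ by an element of $k^*$ we may assume
\begin{equation}\label{eq:normal}
\theta z=\frac{1}{n_p}\,z^{1-n_p}\,\bigl(1+O(z)\bigr).
\end{equation}
We expand a function $x\in K$ and a form $w\in\Omega$ at $p$ as
\[
x=\sum_i x_{p,i}z^i,\qquad w=\Bigl(\sum_i w_{p,i}z^i\Bigr)\,n_p\frac{\bar dz}{z},
\]
and give the term of index $i$ the \emph{weight} $i/n_p$. The weight of $x$, or of $w$, is the least weight of a nonzero term, taken over all $p\in T$. Holomorphic forms have positive weight.

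Leading terms take values in the algebra
\[
R=\prod_{p\in T}k[\zeta_p]/(\zeta_p^{n_p}-1).
\]
It is a product of copies of $k$, and it is graded by $\bQ/\bZ$ with $\deg\zeta_p=1/n_p$. If $x$ has weight at least $a\in\bQ$, let $\sigma_a(x)\in R$ be the element whose $p$-th component is $x_{p,i}\zeta_p^i$ when $i=an_p$ is an integer, and is $0$ otherwise. It is homogeneous of degree $a$ modulo $\bZ$. We define $\sigma_a(w)$ in the same way. The following rules hold.
\begin{itemize}
\item[(a)] If $x$ and $w$ have weights at least $a$ and $a'$, then $\sigma_{a+a'}(xw)=\sigma_a(x)\sigma_{a'}(w)$.
\item[(b)] The trace of $R$ vanishes in all nonzero degrees. If $w$ has weight at least $0$, then $\tr\sigma_0(w)=\sum_{p\in T}\operatorname{Res}_pw$.
\item[(c)] If $w$ has weight at least $a$, then $\theta w$ has weight at least $a-1$, and $\sigma_{a-1}(\theta w)=(a-1)\sigma_a(w)$.
\item[(d)] Let $v\in V$, with $\bar v$ of weight at least $a$. If $a<1$, then $h(v)$ has weight at least $a-1$ and $\sigma_{a-1}(h(v))=\sigma_a(\bar v)$. If $a\geq1$, then $h(v)$ is regular on $T$.
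\end{itemize}
Rules (a) and (b) are immediate, and (d) follows from \eqref{eq:localh} and \eqref{eq:normal}. For (c), let $u$ be regular at $p$. Then $\theta u=O(z^{1-n_p})$, and \eqref{eq:normal} gives
\[
\theta\bigl(uz^{i-1}\bar dz\bigr)=\frac{(i-1)+(1-n_p)}{n_p}\,u(p)\,z^{i-1-n_p}\,\bar dz+O(z^{i-n_p})\,\bar dz .
\]

For $a>0$ let $\sW_a\subset R$ be the image under $\sigma_a$ of the forms in $W_k$ of weight at least $a$. Define $\sP_a\supset\sW_a$ likewise for $P$. Then $\sum_a\dim\sW_a=r$ and $\sum_a\dim\sP_a=r+\mu$. For integers $j\geq0$ consider the subspaces of $R$
\[
N_j=\bigoplus_{j<a<j+1}\sW_a,\qquad I_j=\sW_{j+1}.
\]
By (d), a form $\bar v\in W_k$ has weight at least $1$ if and only if $h(v)$ has no poles. By Lemma \ref{lem:basic}$(i)$ this means that
\begin{equation}\label{eq:levelzero}
W_1=\{w\in W_k\text{ of weight at least }1\},\qquad\dim N_0=c .
\end{equation}
We also have
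\begin{equation}\label{eq:residue}
\tr(N_0N_0)=0 .
\end{equation}
Indeed, let $\bar v,w\in W_k$ have weights at least $a,a'\in(0,1)$. By (b), the product $\sigma_a(\bar v)\sigma_{a'}(w)$ has trace zero unless $a+a'=1$. In that case it equals $\sigma_0(h(v)w)$, and its trace is the sum of all the residues of $h(v)w$, which is zero.

We now remove from $T$ the points at which all the elements of $N_0$ have zero component, and redefine weights, $R$, $\sW_a$ and $\sP_a$ accordingly. The new set $T$ is not empty, because $c\geq1$. A form in $W_k$ of weight less than $1$ keeps its weight and its leading term, and a form of weight at least $1$ keeps that property. So \eqref{eq:levelzero} and \eqref{eq:residue} remain true, as do the local rules (a)--(d). A nonzero monomial is a unit of $k[\zeta_p]/(\zeta_p^{n_p}-1)$, so now no algebra homomorphism $R\to k$ vanishes on $N_0$. Hence
\begin{equation}\label{eq:unit}
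N_0\text{ contains a unit of }R .
\end{equation}
Finally, \eqref{eq:levelzero} and Lemma \ref{lem:basic}$(iii)$, $(ii)$, together with the rules above, give
\begin{align}
\sW_a&\subset\sW_{a-1}&&\text{for }a>1,\label{eq:shift}\\
\sW_{a'}\sW_a&\subset\sP_{a+a'-1}&&\text{for }0<a'<1\leq a.\label{eq:product}
\end{align}

\subsection{Proof of Proposition \ref{prop:weights}}
For $j\geq0$ set
\[
Q_j=N_j+I_j+N_0\,(I_j+N_{j+1})\subset R .
\]
We first show that
\begin{equation}\label{eq:sumQ}
r+\mu\geq\sum_{j\geq0}\dim Q_j .
\end{equation}
The last summand of $Q_j$ is the sum of the spaces $\sW_{a'}\sW_a$ with $0<a'<1$ and $j+1\leq a<j+2$. Let $H_j$ be the sum of those with $a+a'>j+2$. Let $G_j$ be the sum of $N_j$, $I_j$ and the remaining ones. Then $Q_j=G_j+H_j$. By \eqref{eq:product}, the subspace $\bigoplus_{j<a\leq j+1}\sP_a$ of $R$ contains $G_j$, and it contains $H_{j-1}$ if $j\geq1$. By \eqref{eq:shift} we have $G_{j+1}\subset G_j$, so
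\[
\dim(G_{j+1}+H_j)-\dim G_{j+1}\ \geq\ \dim Q_j-\dim G_j .
\]
All these spaces vanish for large $j$. Summing over $j$ gives
\[
r+\mu\ \geq\ \dim G_0+\sum_{j\geq0}\dim(G_{j+1}+H_j)\ \geq\ \sum_{j\geq0}\dim Q_j,
\]
which is \eqref{eq:sumQ}.

Write $r=c+\nu+\iota$, where $\nu=\sum_{j\geq1}\dim N_j$ and $\iota=\sum_{j\geq0}\dim I_j$. We estimate $\dim Q_j$ in two ways.

The space $I_j$ lies in degree zero, while $N_0I_j$ lies in the sum of the other degrees. By \eqref{eq:unit} we get $\dim Q_j\geq2\dim I_j$. Hence $2\iota\leq r+\mu$.

Next take $X=k+I_j+N_{j+1}$ and $J=N_j$. Since $N_{j+1}\subset N_j\subset N_0$, rule (b) and \eqref{eq:residue} give $\tr(XJ)=0$. We have $X+XJ\subset k+Q_j$, and so Lemma \ref{lem:KS} yields
\[
\dim(k+Q_j)\geq\dim(k+I_j)+\dim N_{j+1}+\dim N_j .
\]
As $I_j\subset Q_j$, adding $k$ raises the dimension of $Q_j$ by no more than it raises that of $I_j$. Therefore $\dim Q_j\geq\dim I_j+\dim N_j+\dim N_{j+1}$. By \eqref{eq:sumQ} we get $r+\mu\geq r+\nu$, that is $\nu\leq\mu$.

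Altogether $2r=2c+2\nu+2\iota\leq2c+2\mu+(r+\mu)$, which is the claim. \qed

\section{Castelnuovo estimates and traces of liftings}\label{sec:traces}

We keep a line $L$ of defect $c\geq1$. Let $K_Y=k(\Phi)\subset K$ be the field generated by $\Phi$, let $Y$ be the smooth projective curve over $k$ with this function field, and let $g_Y$ be its genus. Let $\Delta$ be the smallest divisor on $Y$ with $\Phi\subset H^0(\cO_Y(\Delta))$, and put $e=\deg\Delta$. Then $\Phi$ generates $\cO_Y(\Delta)$ and maps $Y$ birationally onto a nondegenerate curve of degree $e$ in $\bP^c$.

\subsection{Growth under multiplication by $\Phi$}
For a finite-dimensional $k$-subspace $X\subset\Omega$ we set
\[
\beta(X)=\dim X\Phi-\dim X,\qquad\rk X=\dim_{K_Y}K_YX .
\]

\begin{lemma}\label{lem:cast}
Let $X\subset\Omega$ be a nonzero finite-dimensional subspace.
\begin{itemize}
\item[$(i)$] $\beta(X)\geq c\cdot\rk X$.
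\item[$(ii)$] If $c\geq2$ and $\beta(X)<e$, then $\dim X\leq\sum_{i\geq1}\bigl(\beta(X)-i(c-1)\bigr)_+$.
\item[$(iii)$] If $c\geq2$ and $e\leq3c-2$, then $h^0(\omega_Y(-\Delta))\leq(e-2c+1)_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cX$ be the $\cO_Y$-module generated by $X$ inside $\Omega$. It is a vector bundle of rank $\rk X$, and $X\Phi\subset H^0(\cX(\Delta))$. In this proof we regard elements of $\Phi$ as sections of $\cO_Y(\Delta)$.

$(i)$ Choose inductively nonzero $\varphi_0,\dots,\varphi_c\in\Phi$ and points $y_1,\dots,y_c\in Y$ such that $\varphi_i$ vanishes at $y_1,\dots,y_i$ and, if $i<c$, not at $y_{i+1}$. Filter $X\Phi$ by successive vanishing at these points. For $i<c$, the space $\varphi_iX$ vanishes at $y_1,\dots,y_i$ and maps onto the fibre at $y_{i+1}$. The space $\varphi_cX$ vanishes at all $c$ points. Hence $\dim X\Phi\geq c\cdot\rk X+\dim X$.

$(ii)$ Let $Z$ be the divisor of a general $\varphi_0\in\Phi$. By the general position theorem \cite[Chapter III]{ACGH}, it consists of $e$ distinct points, any $c$ of which are linearly independent in $\bP^c$. So any $c-1$ points of $Z$ are the exact zero set on $Z$ of some element of $\Phi$. We trivialize $\cO_Y(\Delta)$ along $Z$.

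We claim that, if $\Gamma\subset\bigoplus_{y\in Z}\cX_{|y}$ is a subspace containing a vector $\gamma$ with no zero component, then
\begin{equation}\label{eq:CD}
\dim\Gamma\Phi\geq\min\{e,\ \dim\Gamma+c-1\}.
\end{equation}
Passing to a subspace containing $\gamma$, we may assume $\dim\Gamma+c-1\leq e$. The space $\Gamma$ restricts injectively to some set of at most $\dim\Gamma$ points of $Z$. Let $Z'$ consist of $c-1$ other points, and let $\varphi\in\Phi$ vanish on $Z'$ and nowhere else on $Z$. Then $\varphi\Gamma$ has dimension $\dim\Gamma$ and vanishes on $Z'$, while the restriction of $\gamma\Phi$ to $Z'$ has dimension $c-1$. This proves \eqref{eq:CD}. Note also that $\dim\Gamma\Phi\geq\dim\Gamma$ for every $\Gamma$, because $\Phi$ has no base points.

Now filter $X$ by the spaces $X^{j}=X\cap H^0(\cX(-jZ))$. Dividing by $\varphi_0^j$ and restricting to $Z$ embeds $X^j/X^{j+1}$ in $\bigoplus_{y\in Z}\cX_{|y}$. Let $\Gamma_1,\dots,\Gamma_\ell$ be the nonzero quotients, occurring at $j_1<\dots<j_\ell$.

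Each $\Gamma_i$ contains a vector with no zero component. To see this, let $\varphi_0$ vary in a dense open subset of $\bP(\Phi)$ over which $Z$ is reduced and the spaces $X^j$ form vector bundles. The variety of pairs $(\varphi_0,y)$ with $y\in Z$ is irreducible, and finite over this open set. Taking the coefficient of order $j_i$ at $y$ of a section in $X^{j_i}$ is a nonzero morphism of vector bundles on it. Its zero locus is a proper closed subset, so it misses the fibre over a general $\varphi_0$. Thus $\Gamma_i$ has nonzero projection at every $y\in Z$, and a general vector of $\Gamma_i$ has the required property.

Filter $X\Phi$ in the same way. Its quotient of index $j_l$ contains $\Gamma_l\Phi$, and $\varphi_0X^{j_i}$ vanishes on $(j_i+1)Z$. Hence $\dim X\Phi\geq\sum_{l\leq i}\dim\Gamma_l\Phi+\dim X^{j_i}$, that is
\[
\beta(X)\geq\dim\Gamma_i\Phi+\sum_{l<i}\bigl(\dim\Gamma_l\Phi-\dim\Gamma_l\bigr)\qquad(1\leq i\leq\ell).
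\]
In particular $\dim\Gamma_i\Phi\leq\beta(X)<e$, so $\dim\Gamma_i\Phi\geq\dim\Gamma_i+c-1$ for all $i$ by \eqref{eq:CD}. The displayed inequality now gives $\dim\Gamma_i\leq\beta(X)-i(c-1)$, and we sum over $i$.

$(iii)$ This is Castelnuovo's estimate. By \eqref{eq:CD} for the trivial line bundle, the restriction of $H^0(\cO_Y(j\Delta))$ to $Z$ has dimension at least $\min\{e,j(c-1)+1\}$. Hence
\[
h^1\bigl(\cO_Y((j-1)\Delta)\bigr)-h^1\bigl(\cO_Y(j\Delta)\bigr)\leq\bigl(e-j(c-1)-1\bigr)_+ .
\]
The right hand side vanishes for $j\geq3$. We sum over $j\geq2$ and use Serre duality.
\end{proof}

\subsection{Traces of liftings}
Let $\Tr$ be the trace of the finite extension $K/K_Y$. For any $x\in K_Y\setminus k$, the $K_Y$-span of $dK_Y$ in $E$ is $E_Y=K_Y\,dx\oplus K_Y\,dt$, and $E=K\otimes_{K_Y}E_Y$. So the trace extends to a $K_Y$-linear map $E\to E_Y$, independent of $x$, given by
\[
\Tr(a\,dx+a_0\,dt)=\Tr(a)\,dx+\Tr(a_0)\,dt .
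\]
It lifts the usual trace $\Omega\to\Omega_{K_Y/k}$, which preserves holomorphic forms. It commutes with $d$, since the trace of $K/K_Y$ commutes with the two partial derivatives. Set
\[
W^0=\{w\in W_k:\Tr w=0\},\qquad X_0=\{\bar v: v\in V\cap L,\ \Tr v=0\}\subset W_1\cap W^0 .
\]

\begin{lemma}\label{lem:trace}
The following hold.
\begin{itemize}
\item[$(i)$] If $v\in V$ and $\bar v\in W^0$, then $\Tr v\in k\,dt$.
\item[$(ii)$] $\nabla W^0\subset W^0$, and $X_0$ has codimension at most $1$ in $W_1\cap W^0$.
\item[$(iii)$] $\Tr W_1\subset H^0(\omega_Y(-\Delta))$.
\item[$(iv)$] $\beta(X_0)\leq\mu$.
\item[$(v)$] If $\theta x\in K_Y$ for some $x\in K_Y\setminus k$, then $c\leq g_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We have $\Tr v=\lambda\,dt$ with $\lambda\in K_Y$, and we show that $\lambda$ is regular at every $y\in Y$. Let $x$ be a local parameter at $y$ and write $v=a\,dx+a_0\,dt$, so that $\lambda=\Tr(a_0)$. Let $p\in C$ lie over $y$, with ramification index $n$ and local parameter $z$. Since $x/z^n$ is a unit at $p$, we have $dx=z^{n-1}u\,dz+z^nu_0\,dt$ with $u$ a unit and $u_0$ regular. Write also $v=\alpha\,dz+\alpha_0\,dt$, with regular coefficients. Then $a_0=\alpha_0-\alpha zu_0/u$ is regular at $p$. This holds for all $p$ over $y$, so $\lambda$ is regular at $y$.

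$(ii)$ For $v$ as in $(i)$ we get $\Tr\nabla\bar v=\Tr dv=d\Tr v=0$. Moreover, $X_0$ is the kernel of the linear map $W_1\cap W^0\to k\,dt$ which takes a form to the trace of its lifting in $V\cap L$.

$(iii)$ We have $(\Tr W_1)\Phi=\Tr(W_1\Phi)\subset\Tr P\subset H^0(\omega_Y)$, and $\Phi$ generates $\cO_Y(\Delta)$.

$(iv)$ Suppose that $v\in V$ and $\bar v\in X_0\Phi$. Write $\bar v=\sum\varphi_i\bar v_i$ with $\varphi_i\in\Phi$, $v_i\in V\cap L$ and $\Tr v_i=0$. Then $v=\sum\varphi_iv_i+h(v)\,dt$. Since $\varphi_i$ and $h(v)$ lie in $K_Y$, we obtain $\bar v\in W^0$ and
\[
\Tr v=[K:K_Y]\,h(v)\,dt .
\]
By $(i)$ we have $h(v)\in k$. So $v-h(v)dt$ lies in $V\cap L$ and has trace zero, that is $\bar v\in X_0$. We have shown that $X_0\Phi\cap W_k=X_0$. Hence $X_0\Phi/X_0$ embeds in $P/W_k$, which has dimension $\mu$.

$(v)$ Let $v=a\,dx+a_0\,dt\in V$. Since $\theta x$ and $h(v)$ lie in $K_Y$,
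\[
h(\Tr v)=\Tr(a)\,\theta x+\Tr(a_0)=\Tr h(v)=[K:K_Y]\,h(v).
\]
If $\bar v\in W^0$, the left hand side lies in $k$ by $(i)$, so $\bar v\in W_1$. Thus $W^0\subset W_1$, and $c\leq\dim W_k/W^0=\dim\Tr W_k\leq g_Y$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thm:main}}
Let $r\geq4\mu+2$. By Lemma \ref{lem:line} there is a line $L$ with
\begin{equation}\label{eq:m}
\dim W_1=r-c\geq\mu+2 .
\end{equation}
By Lemma \ref{lem:basic}$(iv)$ it is enough to prove that $c=0$. Suppose that $c\geq1$. Proposition \ref{prop:weights} then gives
\begin{equation}\label{eq:c}
\mu\leq2c-2 .
\end{equation}
We reach a contradiction in three steps, using the notation of Section \ref{sec:traces}.

{\bf Step 1: the trace of $W_1$ is small.} We claim that
\begin{equation}\label{eq:trW1}
\dim\Tr W_1\leq(\mu+1-c)_+ .
\end{equation}
If $c=1$, then $Y$ is rational and $\Tr W_1=0$. Let $c\geq2$. Since $W_1\Phi\subset P$, we have $\beta(W_1)\leq\mu+c$. Suppose that $e>\mu+c$. Then Lemma \ref{lem:cast}$(ii)$ gives
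\[
r-c\leq(\mu+1)+(\mu+2-c)_++(\mu+3-2c)_+ ,
\]
the further terms being zero by \eqref{eq:c}. If $c\geq\mu+2$, this reads $r-c\leq\mu+1$, contrary to \eqref{eq:m}. If $2\leq c\leq\mu+1$, then $\mu\geq1$ and the last term is at most $\mu-1$. We get $r\leq3\mu+2<4\mu+2$, which is again impossible. Hence $e\leq\mu+c\leq3c-2$, and \eqref{eq:trW1} follows from Lemmas \ref{lem:trace}$(iii)$ and \ref{lem:cast}$(iii)$.

{\bf Step 2: the space $X_0$ has rank one and $Y$ has small genus.} By Lemma \ref{lem:trace}$(ii)$ and \eqref{eq:trW1},
\begin{equation}\label{eq:X0}
\dim X_0\geq r-c-1-(\mu+1-c)_+ .
\end{equation}
This is positive, by \eqref{eq:m} and because $c\geq1$. Lemmas \ref{lem:cast}$(i)$ and \ref{lem:trace}$(iv)$ now give
\[
c\cdot\rk X_0\leq\beta(X_0)\leq\mu\leq2c-2 .
\]
Therefore $\rk X_0=1$ and $2\leq c\leq\mu$. So \eqref{eq:X0} becomes $\dim X_0\geq r-\mu-2\geq3\mu$.

If $e>\mu$, then Lemma \ref{lem:cast}$(ii)$ and \eqref{eq:c} would give $\dim X_0\leq\mu-c+1<3\mu$. Hence $e\leq\mu\leq2c-2$. By Lemma \ref{lem:cast}$(iii)$ the divisor $\Delta$ is nonspecial. Since $h^0(\cO_Y(\Delta))\geq c+1$, the Riemann--Roch theorem yields
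\begin{equation}\label{eq:genus}
g_Y\leq e-c\leq c-2 .
\end{equation}

{\bf Step 3: the foliation descends to $Y$.} By Lemma \ref{lem:trace}$(ii)$, the connection induces a $k$-linear map $X_0\to W^0/X_0$, whose target has dimension at most $c+1$. Its kernel has dimension at least $3\mu-c-1\geq2\mu-1\geq3$. As $\rk X_0=1$, we can choose two independent elements of the kernel of the form $w$ and $xw$, with $x\in K_Y\setminus k$. By Lemma \ref{lem:basic}$(iii)$, both $\theta w$ and $\theta(xw)$ lie in $X_0\subset K_Yw$. Hence
\[
(\theta x)\,w=\theta(xw)-x\,\theta w\in K_Yw ,
\]
so $\theta x\in K_Y$. Lemma \ref{lem:trace}$(v)$ gives $c\leq g_Y$, which contradicts \eqref{eq:genus}. \qed

\subsection*{Proof of Theorem \ref{thm:examples}}
As in \cite{DM,CD16,CD17}, we use cyclic covers of the line and detect infinite monodromy on a Galois conjugate eigenspace. Let $q\geq2$ and $n=q+2$. Fix distinct $a_0,\dots,a_q\in\bC$ and put $\Pi(x)=\prod_{i=0}^q(x-a_i)$. For $t\in\bC\setminus\{a_0,\dots,a_q\}$ let $F_t$ be the smooth projective model of
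\[
y^{2n}=(x-t)^n\,(x-a_0)\,\Pi(x).
\]
We let $f$ be a semistable model of a finite base change of this family. Such a base change does not affect the Massey rank or the finiteness of the monodromy.

We measure orders of vanishing on $F_t$ by means of a local coordinate of the $x$-line, so that they are rational numbers. The function $y$ has order $1/2$ over $t$, order $1/n$ over $a_0$, order $1/(2n)$ over $a_1,\dots,a_q$, and order $-1$ over $\infty$, where the cover is unramified. A form $\varphi\,dx$ is holomorphic if and only if $\varphi$ has order greater than $-1$ over the finite points and at least $2$ over $\infty$. Let $\chi$ be the character by which the Galois group acts on $y$.

{\bf Step 1: the flat subspace.} Put $\eta=y^2/(x-t)$, so that $\eta^n=(x-a_0)\Pi(x)$. With $p$ denoting a polynomial in $x$, consider the spaces of holomorphic forms
\[
W'=\Bigl\{\frac{y\,p\,dx}{(x-t)\Pi}:\deg p\leq q-1\Bigr\},\qquad
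W''=\Bigl\{\frac{\eta\,p\,dx}{\Pi}:\deg p\leq q-2\Bigr\}.
\]
The eigenspace $H^1(F_t,\bC)_\chi$ is the cohomology of a rank one local system on $\bP^1$ minus $q+2$ points, with nontrivial monodromy around each of them. So it has dimension $q$ and equals $W'$, which is therefore flat. The space $W''$ is flat because it is pulled back from a fixed curve, and it lies in the $\chi^2$-eigenspace. Let $W$ be the space of flat sections of $W'\oplus W''$ over a small disc. Then $\dim W=2q-1$.

{\bf Step 2: the Massey rank.} In the notation of Section \ref{sec:generic}, take $L=K\,dx$. The space $V$ is spanned by $dt$, by the $2q-2$ independent elements
\[
\frac{y\,x^i\,dx}{\Pi},\qquad\frac{\eta\,x^i\,dx}{\Pi}\qquad(0\leq i\leq q-2)
\]
of $L$, and by
\[
\frac{y}{x-t}\Bigl(\frac{\Pi(t)}{\Pi(x)}\,dx-dt\Bigr)
=y\,\frac{d(x-t)}{x-t}+y\,\frac{\Pi(t)-\Pi(x)}{(x-t)\Pi(x)}\,dx .
\]
The right hand side shows that the last form is regular over $x=t$, and the left hand side that it is regular elsewhere. So $\Phi=\langle1,y/(x-t)\rangle$, and $P=W_k+\frac{y}{x-t}W_1$ by \eqref{eq:wedge}. Multiplication by $y/(x-t)$ takes $y\,x^idx/\Pi$ to $\eta\,x^idx/\Pi$, which lies in $W_k$. It takes the forms $\eta\,x^idx/\Pi$ to $q-1$ independent forms in the $\chi^3$-eigenspace. Hence $\mu(W)=q-1$ and $\dim W=2\mu(W)+1$.

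{\bf Step 3: the monodromy.} Put $j=n-1$ if $n$ is even and $j=n-2$ if $n$ is odd. Then $j$ is prime to $2n$ and $3\leq j<n$. Suppose that $W'$ has finite monodromy. Then so does its Galois conjugate $H^1(F_t,\bC)_{\chi^j}$. By the theorem of the fixed part \cite{De}, the $(1,0)$-part of this eigenspace is contained in $\bU$.

The function $y_j=y^j/(x-t)^{(j-1)/2}$ has order $1/2$ over $t$ and order strictly between $0$ and $1$ over each $a_i$. Over $\infty$ it has a pole of order $(j+1)/2$, and $2\leq(j+1)/2\leq q$. So
\[
w=\frac{y_j\,dx}{(x-t)\Pi}
\]
is a holomorphic form in the $\chi^j$-eigenspace, and it has no zero over $x=t$. By our assumption $w$ lifts to some $v\in H^0(\cE)$, which we may take in the $\chi^j$-eigenspace.

Over $x=t$ we have the local parameter $z=\sqrt{x-t}$, with $\theta z=-1/(2z)$. At every other point $\theta$ is regular. By \eqref{eq:localh}, the function $h(v)$ has simple poles at the points over $x=t$ and no other pole. Being an eigenfunction, it is thus of the form $y_j\,p(x)/(x-t)$ with $p$ a nonzero polynomial. But such a function has a pole over $\infty$, a contradiction.

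So $W'$, and with it $W$, has infinite monodromy. Taking $q=\mu+1$ proves the theorem for $\mu\geq1$. A finite sum of local systems with finite monodromy has finite monodromy, so some flat line in $W'$ generates infinite monodromy. This gives the case $\mu=0$. \qed

\subsection*{Proof of Corollary \ref{cor:main}}
Let $W$ be the space of flat sections of $\cM$ over a disc $A\subset B^0$. If the monodromy is infinite, Theorem \ref{thm:main} gives $r\leq4\mu(W)+1$. \qed

\section{Applications}\label{sec:appl}

\subsection{Infinite monodromy and the rank of the Griffiths infinitesimal invariant}
Let $\delta$ be the Griffiths infinitesimal invariant of the normal function defined by the Ceresa cycles of the fibres, with values in the primitive intermediate Jacobians. Let $\xi_b$ be the Kodaira--Spencer class of $F_b$. If $s,s'\in H^0(\omega_{F_b})$ are annihilated by $\xi_b$, and $\tau\in H^0(\omega_{F_b})$ is orthogonal to both for the Hodge metric, then \cite[Theorem 3.2.1]{CP} gives
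\begin{equation}\label{eq:CP}
\delta(\xi_b\otimes s\wedge s'\wedge\bar\tau)=-2\int_{F_b}\fm_{\xi_b}(s,s')\wedge\bar\tau .
\end{equation}
Here the bar denotes complex conjugation. It was deduced in \cite{PT} that $\delta\neq0$ when $\cU$ has infinite monodromy. We can now bound its rank.

\begin{corollary}
Suppose that $W\subset\Gamma(A,\bU)$ generates a local system with infinite monodromy. Then, for general $b\in A$, the pairing
\[
{\textstyle\bigwedge^2}W_b\times\overline{W_b^\perp}\longrightarrow\bC,\qquad(s\wedge s',\bar\tau)\longmapsto\delta(\xi_b\otimes s\wedge s'\wedge\bar\tau),
\]
has rank at least $(\dim W-1)/4$.
\end{corollary}

\begin{proof}
Integration identifies $\overline{W_b^\perp}$ with the dual of $H^0(\omega_{F_b})/W_b$. So by \eqref{eq:CP} the rank of the pairing is $\dim P_b/W_b=\mu(W)$, and we apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Semiampleness and the rank of the unitary summand}
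The criterion for semiampleness in \cite{PT} requires Massey products to vanish. In the next statement their components along $\cU$ play no role.

\begin{corollary}
Let $u=\rk\cU$. Suppose that, on a general fibre, the components along $\cA$ of the Massey products of $\cU$ span a space of dimension at most $(u-2)_+/4$. Then $f_*\omega_{S/B}$ is semiample. In particular this holds if $\cU$ contains its own Massey products.
\end{corollary}

\begin{proof}
A unitary flat bundle is semiample if and only if its monodromy is finite \cite{CD17}. Since $\cA$ is ample, it is enough to show that $\cU$ has finite monodromy. For $u\geq2$ this is Corollary \ref{cor:main}. For $u=1$ it holds by Deligne's theorem that rank one local subsystems of $R^1f_*\bC_{|B^0}$ have finite order \cite[Corollaire 4.2.8]{De}.
\end{proof}

Finally, Theorem \ref{thm:main} can be read as an extension to arbitrary flat subspaces of inequalities of Xiao's type. For a non-isotrivial fibration, Xiao's method \cite{Xi} gives $\rk\cU\leq(5g+1)/6$ (see \cite{GST}), and Chen, Lu and Zuo \cite{CLZ} obtained a bound of order $4g/5$ for families over Shimura curves. Applying our theorem to the whole of $\cU$ gives the following.

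\begin{corollary}
If $f$ is not isotrivial, then $\rk\cU\leq(4g+1)/5$.
\end{corollary}

\begin{proof}
Let $u=\rk\cU$ and suppose that $5u\geq4g+2$. The space of flat sections of $\cU$ over a disc has Massey rank at most $g-u$, so Theorem \ref{thm:main} applies to it. The fibres over a smaller disc then map onto a fixed curve $\Sigma$ of genus at least $u$. These maps have degree at least $2$, because $f$ is not isotrivial. The Riemann--Hurwitz formula gives $2u\leq g+1$, which is incompatible with $5u\geq4g+2$.
\end{proof}

\end{document}
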